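\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{corollary}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{example}[subsubsection]{Example}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}
\title[$F$-regular and $F$-pure compactifications]{Nonexistence of $F$-regular and $F$-pure compactifications}
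\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>0$. In each dimension $d\geq 4$ we construct a strongly $F$-regular affine variety over $k$ which is not an open subset of any proper $F$-pure variety. Thus the theorem on log canonical closures has no analogue for $F$-pure or for strongly $F$-regular singularities, in any characteristic. Neither class admits a partial desingularization which leaves the good locus unchanged.

We also construct, for each $p$, a normal Gorenstein $F$-pure threefold and a locally toric variety of dimension $p+1$ without $F$-pure compactifications. The proof uses valuations which are respected by all Frobenius splittings of a local ring. It does not rely on resolution of singularities or on the minimal model program.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

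\section{Introduction}

Many global arguments apply to an open variety only after it has been compactified without making its singularities worse. By Nagata \cite{Nag} some compactification always exists, and by Hironaka \cite{Hir} a smooth variety in characteristic zero has a smooth one. When the singular locus runs off to infinity, one needs a partial resolution which preserves a prescribed class of singularities.

For normal crossings this problem was raised by Koll\'ar \cite{Kol}. It was studied by Bierstone--Milman \cite{BM}, and recently by Belotto da Silva--Bierstone \cite{BB}, W\l odarczyk \cite{Wlo} and Abramovich--Temkin \cite{AT}. For several larger classes the answer is positive. Hacon and Xu \cite{HX} proved that a quasi-projective log canonical pair in characteristic zero has a projective log canonical closure. The corresponding fact for klt pairs follows from \cite{BCHM}. By \v{C}esnavi\v{c}ius \cite{Ces}, Cohen--Macaulay varieties have Cohen--Macaulay compactifications in any characteristic.

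In characteristic $p$ the counterparts of log canonical and klt singularities are the $F$-pure and the strongly $F$-regular ones (see Hara--Watanabe \cite{HW}). So one asks whether an $F$-pure, or a strongly $F$-regular, variety has a compactification in the same class. To our knowledge both questions have been open. We show that the answer to both is negative for every $p$. It remains negative if one starts in the smaller class and allows the compactification to lie in the larger one.

\begin{theorem}\label{A}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $d\geq 4$. There exist an affine variety $U$ of dimension $d$ over $k$ and an irreducible curve $\Sigma\subset U$ such that
\begin{enumerate}
\item $U$ is strongly $F$-regular.\footnote{Definition \ref{Fsing}}
\item No open subset of $U$ meeting $\Sigma$ is isomorphic to an open subset of a proper $F$-pure variety.
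\end{enumerate}
There is also a normal Gorenstein $F$-pure affine threefold $U$, with a curve $\Sigma$, satisfying \textup{(2)}.
\end{theorem}

The same happens for toric singularities, if the dimension is allowed to depend on $p$.

\begin{theorem}\label{B}
Let $k$ be as above. There exist an affine variety $U$ of dimension $p+1$ over $k$ and an irreducible curve $\Sigma\subset U$ such that
\begin{enumerate}
\item $U$ has a finite \'etale cover $C'\times(\bA^p/G)$, where $C'$ is a smooth curve and $G$ is a finite diagonal group of order prime to $p$. In particular, $U$ is \'etale locally toric.
\item $U$ is strongly $F$-regular.
\item No open subset of $U$ meeting $\Sigma$ is isomorphic to an open subset of a proper $F$-pure variety.
\end{enumerate}
\end{theorem}

The obstruction in Theorem \ref{A} is a zero of order at least $p$ of a Hasse invariant, and in Theorem \ref{B} it is wild ramification. Both are known to destroy Frobenius splittings on a \emph{given} model. The closest earlier work is that of Das and Schwede \cite{DS}. Building on the $F$-adjunction of \cite{Sch}, they showed that non-split fibers contribute to the $F$-different of an $F$-pure center, a basic example being a family of cones over elliptic curves. Schwede and Tucker \cite{ST} described how ramification prevents a splitting from extending to a finite cover. Supersingular curves were used by Cascini, Tanaka and Witaszek \cite{CTW} to find klt singularities which are not $F$-pure.

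Two further ingredients are needed here. First, a strongly $F$-regular variety has no $F$-pure centers, since $p^{-e}$-linear maps with large $e$ move any proper nonzero ideal. We therefore use only splittings with $e=1$. After dividing a cone by a large diagonal group, all such splittings have the same leading term up to a scalar, so they all respect one valuation. We call such a valuation \emph{forced}.

Second, we have to exclude \emph{all} compactifications, and these need not preserve the cone structure at infinity. We attach to an arbitrary compactification a finitely generated module in the residue field of the forced valuation (Lemma \ref{lattice}). Applying the splitting to products of its extremal elements gives the required bounds.

The paper is organized as follows. In Section \ref{main} we state the two obstructions and derive the main theorems from them, using the examples of Sections \ref{elliptic} and \ref{toric}. Section \ref{forms} recalls the relation between splittings and differential forms. The obstructions are proven in Section \ref{residue}. In Section \ref{sharp} we discuss sharpness and the cases which remain open.

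\section{Main results}\label{main}

Throughout, $k$ is algebraically closed of characteristic $p>0$. A variety is an integral separated scheme of finite type over $k$, and all valuations are trivial on $k$.

\subsection{Splittings and valuations}

\subsubsection{$F$-singularities}
An additive map $\psi\colon R\to R$ of a ring of characteristic $p$ is \emph{$p^{-e}$-linear} if $\psi(a^{p^e}b)=a\psi(b)$. A \emph{splitting} is a $p^{-1}$-linear map with $\psi(1)=1$. If $R$ is a domain, a $p^{-1}$-linear map extends uniquely to $\Frac(R)$ by
\begin{equation}\label{frac}
\psi(a/b)=\psi(ab^{p-1})/b,
\end{equation}
and the extension preserves each localization of $R$.

\begin{definition}\label{Fsing}
A variety is \emph{$F$-pure} if it is covered by affine open subsets $\Spec R$ such that $R$ has a splitting. It is \emph{strongly $F$-regular} if it is covered by affine open subsets $\Spec R$ such that each nonzero element of $R$ is sent to $1$ by a $p^{-e}$-linear map $R\to R$, for some $e\geq1$.
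\end{definition}

Strongly $F$-regular varieties are normal and $F$-pure \cite{HH}. We do not assume that $F$-pure varieties are normal.

\subsubsection{Forced valuations}
Let $\nu$ be a valuation, of any rank, of a field $F$. Denote its ring by $\cO_\nu$ and its residue field by $\kappa(\nu)$. We say that a $p^{-1}$-linear map $\psi$ of $F$ is \emph{compatible} with $\nu$ if
$$p\,\nu(\psi(a))\geq \nu(a)\qquad\text{for all } a\in F.$$
By (\ref{frac}), it suffices to check this on a subring with fraction field $F$. A compatible map preserves $\cO_\nu$ and its maximal ideal, so it induces a $p^{-1}$-linear map $\psi_\nu$ of $\kappa(\nu)$. If $\psi$ is a splitting, so is $\psi_\nu$. For a general study of $p^{-e}$-linear maps along valuations see Canton \cite{Can}.

\begin{definition}\label{forced}
Let $X$ be a variety, and let $\nu$ be a valuation of $k(X)$ whose center is a point $P\in X$, not necessarily closed. We call $\nu$ \emph{forced} if every splitting of $\cO_{X,P}$ is compatible with $\nu$.
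\end{definition}

This condition depends only on the local ring $\cO_{X,P}$.

\subsection{Two obstructions}

\subsubsection{The setting}\label{setting}
Let $X$ be an $F$-pure variety, and let $P$ be the generic point of a closed irreducible curve $\Sigma\subset X$. Put $K=k(\Sigma)$. Let $\nu$ be a forced valuation with center $P$, so that $L:=\kappa(\nu)$ is an extension of $K$. Finally, let $v\colon K^*\to\ZZ$ be a place of $K$ which has a center on $\Sigma$. If $X$ is proper, then every place of $K$ has such a center.

\begin{theorem}\label{wild}
In the setting \ref{setting}, assume that $L/K$ is finite and separable. Let $w$ be a place of $L$ over $v$, with ramification index $e_w$ and different exponent $d_w$. Then $d_w\leq e_w$.
\end{theorem}

For an elliptic curve $E$ over $K$ with origin $o$, put $V_N:=H^0(E,\cO_E(N\cdot o))\subset K(E)$. If $E$ has good reduction at $v$, we compute its Hasse invariant $H\in\cO_v$ with respect to a nowhere vanishing differential on the smooth proper model over $\cO_v$. The number $v(H)$ does not depend on this choice.

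\begin{theorem}\label{hasse}
In the setting \ref{setting}, assume that $L=K(E)$ for an elliptic curve $E$ over $K$ with good reduction at $v$. Assume furthermore that
\begin{enumerate}
\item For each splitting $\psi$ of $\cO_{X,P}$, the map $\psi_\nu$ preserves all the local rings of $E$.
\item For some $g\in k(X)^*$ and some $N\geq3$ prime to $p$, the image of $g^{-1}\cO_{X,P}\cap\cO_\nu$ in $L$ is $V_N$.
\end{enumerate}
Then $v(H)\leq p-1$.
\end{theorem}

\subsection{Varieties without $F$-pure compactifications}

\begin{proof}[Proof of Theorem \ref{A}]
Let $U=U_r$ be the affine variety of dimension $r+3$ constructed in Section \ref{elliptic}, and let $P$ be the generic point of its curve of vertices $\Sigma$. By Proposition \ref{regular}, $U_r$ is strongly $F$-regular for $r\geq1$, while $U_0$ is normal, Gorenstein and $F$-pure.

By Proposition \ref{ellforced}, there is a forced valuation with center $P$ and residue field $K(E)$ which satisfies conditions (1) and (2) of Theorem \ref{hasse}. Here $K=k(t)$. At the place $v$ given by $t=0$ the curve $E$ has good reduction and $v(H)\geq p$.

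Suppose that an open neighborhood of $P$ is an open subset of a proper $F$-pure variety $X$. Then $\cO_{X,P}=\cO_{U,P}$, and $v$ has a center on the closure of $P$ in $X$. Theorem \ref{hasse} gives $v(H)\leq p-1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Take the pair $\Sigma\subset U$ of Section \ref{toric}. It satisfies (1) and (2) by Lemma \ref{torreg}. By Proposition \ref{torforced}, there is a forced valuation centered at the generic point of $\Sigma$, with
$$K=k(t),\qquad L=K[s]/(s^p-s-t^{p+1}).$$
For the place $w$ over $t=\infty$ we have $e_w=p$ and $d_w=(p-1)(p+2)$, by the formula for Artin--Schreier extensions \cite[Proposition 3.7.8]{Sti}. Thus $d_w>e_w$, and (3) follows from Theorem \ref{wild} as in the previous proof.
\end{proof}

\begin{corollary}\label{partial}
For each $d\geq4$ there is a projective variety $X$ of dimension $d$ with the following property. If $Y\to X$ is a proper birational morphism of varieties which is an isomorphism over the strongly $F$-regular locus of $X$, then $Y$ is not $F$-pure.
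\end{corollary}

\begin{proof}
Take any projective closure of the variety $U$ from Theorem \ref{A}.
\end{proof}

\section{Splittings and differential forms}\label{forms}

\subsection{The form of a $p^{-1}$-linear map}
Let $F$ be a finitely generated field over $k$, with a separating transcendence basis $x=(x_1,\ldots,x_d)$. The monomials $x^a$ with $0\leq a_i<p$ form a basis of $F$ over $F^p$. Let $\Phi_x$ be the $p^{-1}$-linear map which sends $(x_1\cdots x_d)^{p-1}$ to $1$ and the other elements of this basis to $0$. Each $p^{-1}$-linear map of $F$ has the form $\psi=\Phi_x(h\,\cdot)$ for a unique $h\in F$, namely
\begin{equation}\label{coefficient}
h=\sum_{0\leq a_i<p}\psi(x^a)^p\,\prod_i x_i^{p-1-a_i}.
\end{equation}
The form
$$\theta_\psi:=h\,(dx_1\wedge\cdots\wedge dx_d)^{\otimes(1-p)}$$
is independent of the choice of $x$. This expresses the invariance of the Cartier operator (\cite{MR}, \cite[Section 1.3]{BK}).

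If $F'/F$ is finite and separable, then $F'=F\cdot (F')^p$. Hence $\psi$ extends uniquely to $F'$, and the extension has the same form $\theta_\psi$. By uniqueness, it commutes with the automorphisms of $F'$ over $F$.

\subsection{Orders along divisors}
A valuation $w\colon F^*\to\ZZ$ is \emph{divisorial} if it is the order along a prime divisor on a smooth variety with function field $F$. For $\psi\neq0$ we denote by $a_w(\psi)$ the order of $\theta_\psi$ along this divisor.

\begin{lemma}\label{orders}
Let $w$ be divisorial with uniformizer $\pi$, and let $q=p^e$.
\begin{enumerate}
\item $\psi^e(\pi^m\cO_w)\subseteq\cO_w$ if and only if $m+\frac{q-1}{p-1}a_w(\psi)\geq0$. In particular, $\psi$ preserves $\cO_w$ if and only if $a_w(\psi)\geq0$.
\item If $\psi(1)=1$, then $a_w(\psi)\leq p-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose \'etale coordinates $x=(\pi,x_2,\ldots,x_d)$ at the generic point of the divisor, so that $a_w(\psi)=w(h)$. The monomials with exponents less than $q$ form a basis of $\cO_w$ over $\cO_w^q$. Therefore $\Phi_x^e(\pi^j\cO_w)=\pi^{\lfloor j/q\rfloor}\cO_w$ for $j\in\ZZ$. Both statements now follow from $\psi^e=\Phi_x^e(h^{(q-1)/(p-1)}\,\cdot)$.
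\end{proof}

\begin{corollary}\label{extend}
Let $R\subset R'$ be a finite extension of normal domains, essentially of finite type over $k$, which is \'etale in codimension one. Then each splitting of $R$ extends to a splitting of $R'$.
\end{corollary}

\begin{proof}
The order of $\theta_\psi$ at a height one prime of $R'$ equals its order at the prime of $R$ below, so it is nonnegative. Thus $\psi$ preserves the localizations of $R'$ at all height one primes, and their intersection is $R'$.
\end{proof}

\subsection{Criteria for strong $F$-regularity}\label{criteria}
We use the following results of Hochster and Huneke \cite[Theorems 3.1 and 3.3]{HH} on domains of finite type over $k$.
\begin{enumerate}
\item Regular rings are strongly $F$-regular.
\item If $S$ is strongly $F$-regular, and a subring $A$ is a direct summand of $S$ as an $A$-module, then $A$ is strongly $F$-regular.
\item If $S[1/z]$ is strongly $F$-regular, and some $p^{-e}$-linear map $S\to S$ with $e\geq 1$ sends $z$ to $1$, then $S$ is strongly $F$-regular.
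\end{enumerate}
We also use Fedder's description of the maps on a hypersurface \cite[Lemma 1.6]{Fed}. Let $S$ be a localization of $k[x_1,\ldots,x_d]/(Q)$. Then $\Phi_x(Q^{p-1}\,\cdot)$ induces a map $\Phi\colon S\to S$, and each $p^{-1}$-linear map of $S$ is $\Phi(h\,\cdot)$ for some $h\in S$.

\section{Splittings on the residue field of a valuation}\label{residue}

\subsection{A finitely generated module}
We work in the setting \ref{setting}. Choose an affine neighborhood $\Spec R\subseteq X$ of the center of $v$, and a splitting $\psi$ of $R$. This neighborhood contains $P$, which corresponds to a prime $\mathfrak p\subset R$. Put
$$\overline R:=R/\mathfrak p\subseteq\cO_v\subset K.$$
The map $\psi$ is a splitting of $R_{\mathfrak p}=\cO_{X,P}$, so it is compatible with $\nu$. Write $\varphi:=\psi_\nu$. This is a splitting of $L$ which preserves $\overline R$ and $K$.

\begin{lemma}\label{lattice}
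For $g\in k(X)^*$ let $\Lambda_g\subset L$ be the image of $g^{-1}R\cap\cO_\nu$. Then $\Lambda_g$ is a finitely generated $\overline R$-module. Moreover, for $q=p^e$ we have
$$\varphi^e(\lambda_1\cdots\lambda_q)\in\Lambda_g\qquad\text{for all }\lambda_1,\ldots,\lambda_q\in\Lambda_g.$$
\end{lemma}

\begin{proof}
The module $g^{-1}R\cap\cO_\nu$ is contained in $g^{-1}R\simeq R$, so it is finitely generated. Lift $\lambda_i$ to $r_i/g\in\cO_\nu$ with $r_i\in R$. Then the element
$$\psi^e(r_1\cdots r_q/g^q)=\psi^e(r_1\cdots r_q)/g$$
lies in $g^{-1}R$. It also lies in $\cO_\nu$, since $\psi$ preserves $\cO_\nu$.
\end{proof}

The next lemma uses the standard conductor argument for split rings (compare \cite[Section 1.2]{BK}).

\begin{lemma}\label{uniformizer}
There is an element $\tau\in\overline R$ with $v(\tau)=1$.
\end{lemma}

\begin{proof}
Let $D\subset K$ be the normalization of $\overline R$, and let $\mathfrak c\neq0$ be the conductor. For $c\in\mathfrak c$ and $b\in D$ we have $b\varphi(c)=\varphi(b^pc)\in\overline R$. So $\varphi(\mathfrak c)\subseteq\mathfrak c$. Since $b=\varphi(b^p)$, the ideal $\mathfrak c$ is radical in the Dedekind domain $D$. Its intersection with the maximal ideal of $v$ is thus a product of distinct maximal ideals, one of which is that of $v$. This product contains an element of value $1$.
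\end{proof}

\subsection{The bound on the different}

\begin{proof}[Proof of Theorem \ref{wild}]
Let $B$ be the integral closure of $\overline R$ in $L$. It is a finite $\overline R$-module, and $\cO_w$ is a localization of $B$. Lift generators of this module to $\cO_\nu$, and let $g\in R$ be a common denominator of the lifts. Then $B\subseteq\Lambda_g$.

Since $\Lambda_g$ is finitely generated over $\overline R\subset\cO_w$, it contains an element $\lambda\neq 0$ with the least value of $w$. By Lemma \ref{lattice}, for $b\in B$ and $q=p^e$ we have
$$\varphi^e(b/\lambda)=\lambda^{-1}\varphi^e(b\lambda^{q-1})\in\lambda^{-1}\Lambda_g\subseteq\cO_w.$$
Each element of $\cO_w$ is an element of $B$ divided by the $q$-th power of a unit of $\cO_w$. Hence $\varphi^e(\lambda^{-1}\cO_w)\subseteq\cO_w$, and Lemma \ref{orders}(1) gives
$$-w(\lambda)+\frac{q-1}{p-1}\,a_w(\varphi)\geq0.$$
This holds for all $q$, so $a_w(\varphi)\geq0$.

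On the other hand, $\varphi$ is the unique extension of the splitting $\varphi|_K$, and $d\tau$ has order $d_w$ at $w$. By Lemma \ref{orders}(2),
$$0\leq a_w(\varphi)=e_w\,a_v(\varphi|_K)-(p-1)d_w\leq(p-1)(e_w-d_w).\qedhere$$
\end{proof}

\subsection{The bound on the Hasse invariant}

\begin{proof}[Proof of Theorem \ref{hasse}]
Let $\tau$ be as in Lemma \ref{uniformizer}. Let $\cE\to\Spec\cO_v$ be the smooth proper model of $E$, and let $\omega$ be a nowhere vanishing relative differential on it. The form $d\tau\wedge\omega$ generates $\Omega^2_{\cE/k}$. Write
\begin{equation}\label{c}
\theta_\varphi=c\,(d\tau\wedge\omega)^{\otimes(1-p)},\qquad c\in L^*.
\end{equation}
By assumption (1) and Lemma \ref{orders}(1), the function $c$ has no poles on $E$. So $c\in K^*$. We will show that $v(c)+v(H)\leq p-1$ and $v(c)\geq0$.

\medskip\noindent
{\bf Step 1.} \emph{We have $v(c)+v(H)\leq p-1$.}

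Choose a local parameter $\xi$ at $o\in E$ such that $\omega=\beta\,d\xi$, where
$$\beta=1+b_1\xi+b_2\xi^2+\cdots\in K[[\xi]].$$
Then $b_{p-1}=H$ by \cite[Section 12.4]{KM}. The pair $(\tau,\xi)$ is a separating transcendence basis of $L$, and on Laurent expansions
$$\Phi_{\tau,\xi}\Big(\sum_i c_i\xi^i\Big)=\sum_i\Phi_\tau(c_{pi+p-1})\,\xi^i.$$
By (\ref{c}) we have
$$1=\varphi(1)=\Phi_{\tau,\xi}(c\beta^{1-p})=\beta^{-1}\Phi_{\tau,\xi}(c\beta).$$
Comparing constant terms gives $\Phi_\tau(cH)=1$. Hence $v(cH)\leq p-1$ by Lemma \ref{orders}(2).

\medskip\noindent
{\bf Step 2.} \emph{Construction of a divisorial valuation $w$ of $L$.}

Put $\Lambda=\Lambda_g$, with $g$ as in assumption (2). Since $R\smallsetminus\mathfrak p$ consists of units of $\cO_\nu$, that assumption says that $\Lambda$ spans $V_N$ over $K$. So $\cO_v\Lambda$ is a free $\cO_v$-module of rank $N$. By Nakayama's lemma it has a basis contained in $\Lambda$.

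This basis embeds $E$ into $\PP^{N-1}_K$. Let $\cY\subset\PP^{N-1}_{\cO_v}$ be the closure of $E$. Its special fiber has dimension one, and $k$ is infinite. So there are two $k$-linear combinations $g_0,g_1\in\Lambda$ of the basis which, as sections of $\cO_\cY(1)$, have no common zero on the special fiber. By properness they have no common zero on $\cY$. Thus $f:=g_1/g_0$ satisfies $[L:K(f)]=N$. In particular, $L/K(f)$ is separable.

Consider the Gauss extension of $v$ to $K(f)$, which assigns to a polynomial in $f$ the least value of its coefficients. It has uniformizer $\tau$ and residue field $k(\bar f)$, with $\bar f$ transcendental over $k$. The products of the ramification index and the residue degree, taken over its extensions to $L$, add up to $N$. Since $p\nmid N$, there is an extension $w$ whose ramification index $m=w(\tau)$ and residue degree are both prime to $p$. The valuation $w$ is divisorial, as it lies over a divisorial valuation in a finite extension.

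At the center of $w$ on $\cY$, one of $g_0,g_1$ generates $\cO_\cY(1)$. The elements of $\Lambda$ are sections of this sheaf, and $w(f)=0$. Therefore
\begin{equation}\label{minimal}
g_0^{-1}\Lambda\subseteq\cO_w.
\end{equation}

\medskip\noindent
{\bf Step 3.} \emph{We have $a_w(\varphi)\geq-(p-1)(m-1)$.}

Let $0\leq i,j<p$. Since $\tau\in\overline R$, the function $\tau^ig_1^jg_0^{p-j}$ is a product of $p$ elements of $\Lambda$. By Lemma \ref{lattice} and (\ref{minimal}),
$$\varphi(\tau^if^j)=g_0^{-1}\varphi(\tau^ig_1^jg_0^{p-j})\in\cO_w.$$
The pair $(\tau,f)$ is a separating transcendence basis of $L$. So formula (\ref{coefficient}) shows that
$$\theta_\varphi=h\,(d\tau\wedge df)^{\otimes(1-p)}\qquad\text{with } h\in\cO_w.$$
Let $\pi$ be a uniformizer of $w$. The residue field of $w$ is separable over $k(\bar f)$, so $d\pi\wedge df$ generates $\Omega^2_{\cO_w/k}$. Moreover, $\tau$ is a unit times $\pi^m$, and $p\nmid m$. Hence $d\tau\wedge df$ has order exactly $m-1$, and the claim follows.

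\medskip\noindent
{\bf Step 4.} \emph{We have $v(c)\geq0$.}

Near the center of $w$ on $\cE$, lift $\omega$ to a regular section $\eta$ of $\Omega^1_{\cE/k}$. Since $d\tau\in\pi^{m-1}\Omega^1_{\cO_w/k}$, the form $d\tau\wedge\omega=d\tau\wedge\eta$ has order at least $m-1$ at $w$. By (\ref{c}),
$$a_w(\varphi)\leq m\,v(c)-(p-1)(m-1).$$
Together with Step 3 this gives $v(c)\geq0$. By Step 1 we conclude that $v(H)\leq p-1$.
\end{proof}

\section{Cones over a family of elliptic curves}\label{elliptic}

\subsection{Construction}

\subsubsection{The elliptic curve}\label{curve}
If $p=2$, put
$$W=y^2+t^2uxy+u^3y+x^3.$$
If $p$ is odd, choose $\lambda_0\in k\smallsetminus\{0,1\}$ such that the Legendre curve with parameter $\lambda_0$ is supersingular, and put
$$W=y^2-x(x-u^2)\big(x-(\lambda_0+t^p)u^2\big).$$
The form $W$ has degree $6$ when $u,x,y$ have degrees $1,2,3$. Put $K=k(t)$ and $T=K[u,x,y]/(W)$. Then $E=\Proj T$ is an elliptic curve over $K$, and $u^{-N}T_N=V_N$ for all $N\geq 0$.

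The discriminant $\Delta\in k[t]$ does not vanish at $t=0$, so $E$ has good reduction there. The Hasse invariant $H\in k[t]$ is the coefficient of $(uxy)^{p-1}$ in $W^{p-1}$. For $p=2$ it is $t^2$. For odd $p$ it is, up to sign, the Deuring polynomial evaluated at $\lambda_0+t^p$ \cite[Theorem V.4.1]{Sil}. In both cases
$$H\neq0\qquad\text{and}\qquad t^p\mid H.$$
Put $B_0=k[t,1/(H\Delta)]$.

\subsubsection{The varieties $U_r$}
Let $r\geq1$ and $\alpha=r+5$. Choose a prime $n>(p-1)\alpha$ and a prime $N>n^r$. Both are larger than $p$ and than $6$. Put
$$Q=z_1^n-W,\qquad S=B_0[u,x,y,z_1,\ldots,z_r]/(Q),\qquad Z=z_1\cdots z_r.$$
The ring $S$ is a domain by Eisenstein's criterion. It has two gradings, both trivial on $B_0$:
$$\begin{array}{c|cccccccc}
 & u & x & y & z_1 & z_2 & z_3 & \cdots & z_r\\ \hline
\deg & n & 2n & 3n & 6 & 1 & 1 & \cdots & 1\\
\wt & n & 2n & 3n & 6 & n & n^2 & \cdots & n^{r-1}
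\end{array}$$
Note that $\deg Z=\alpha$. Let $\mu_N$ act on $S$ through the grading $\wt$, and define
$$A=S^{\mu_N},\qquad U_r=\Spec A.$$
All the weights are prime to $N$. So $\mu_N$ acts freely outside the curve where all the variables vanish, and $A\subset S$ is \'etale in codimension one.

For $r=0$ we put $Q=W$, $Z=1$, $\alpha=0$, $n=1$, and $A=S=B_0[u,x,y]/(W)$. We set $U_0=\Spec A$, and let $N\geq3$ be any integer prime to $p$.

In all cases $\dim U_r=r+3$. The ideal of elements of positive degree defines the \emph{curve of vertices} $\Sigma\simeq\Spec B_0$ in $U_r$. Let $P$ be its generic point. Put $S_K=S\otimes_{B_0}K$. The ring $S_P=S\otimes_AA_P$ is the localization of $S_K$ at its homogeneous maximal ideal.

\subsubsection{The homogeneous map}\label{Psi}
Let $\Phi$ be the map on $S$ induced by $\Phi_{t,u,x,y,z}(Q^{p-1}\,\cdot)$, as in Section \ref{criteria}. Put $\Psi=\Phi(Z^{p-1}\,\cdot)$. It has the following properties.

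\begin{enumerate}
\item[(a)] For either grading, $\Psi$ sends a homogeneous element of degree $d$ to one of degree $d/p$, and to zero if $p\nmid d$. Indeed, $QZ$ has the same degree as the product $uxyZ$ of all the variables. In particular, $\Psi$ commutes with $\mu_N$ when $r\geq1$.
\item[(b)] $\Psi(z^iS_K)\subseteq z^{\lceil i/p\rceil}S_K$ for $i\in\ZZ_{\geq0}^r$, with rounding in each coordinate. Indeed, $p\lceil i_j/p\rceil\leq i_j+p-1$.
\item[(c)] $\Psi(t^{p-1}/H)=1$. Indeed, for degree reasons the only monomial of $(QZ)^{p-1}$ which contributes is $(uxyZ)^{p-1}$, and its coefficient is $H$.
\end{enumerate}

\subsection{Singularities of $U_r$}

\begin{proposition}\label{regular}
For $r\geq1$ the variety $U_r$ is strongly $F$-regular. The threefold $U_0$ is normal, Gorenstein and $F$-pure.
\end{proposition}

\begin{proof}
Let $r\geq1$. The ring $S[1/z_1]$ is regular, since $\partial Q/\partial z_1=nz_1^{n-1}$ is invertible in it. The element $h=t^{p-1}H^{-1}Z^{p-1}/z_1$ belongs to $S$, and by (c) the map $\Phi(h\,\cdot)$ sends $z_1$ to $1$. By the criteria of Section \ref{criteria}, the ring $S$ and its direct summand $A$ are strongly $F$-regular.

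The variety $U_0$ is a hypersurface. It is smooth where $u\neq0$, because $\Delta$ is invertible. At a point outside $\Sigma$ with $u=0$, both $x$ and $y$ are nonzero, so one of the derivatives $3x^2$, $2y$ is nonzero. Thus $U_0$ is smooth outside a curve, and hence normal. By (c), the map $\Psi(t^{p-1}H^{-1}\,\cdot)$ is a splitting of $S$.
\end{proof}

\subsection{The forced valuation}

\subsubsection{The leading term of a splitting}
For $0\neq a\in S_K$, let $\ord(a)$ be the least degree $\deg$ of a nonzero homogeneous component of $a$. This defines a valuation of $\Frac(S)$. The associated graded ring of $S_P$ is $S_K$. By (a), the map $\Psi$ is compatible with $\ord$.

\begin{lemma}\label{leading}
The extension to $\Frac(S)$ of any splitting of $A_P$ has the form
$$\psi=\Psi\big((c+h_1)\,\cdot\big),\qquad\text{where } c\in K\ \text{ and }\ \ord(h_1)>0.$$
\end{lemma}

\begin{proof}
By Corollary \ref{extend}, $\psi$ preserves $S_P$. So $\psi=\Phi(h\,\cdot)=\Psi(hZ^{1-p}\,\cdot)$ for some $h\in S_P$. For $r=0$ this proves the lemma.

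Let $r\geq1$. Both $\psi$ and $\Psi$ commute with $\mu_N$, so $hZ^{1-p}$ is invariant. If $\ord(h)>(p-1)\alpha$, we can take $c=0$. Otherwise the initial form of $h$ is a $K$-linear combination of monomials of degree at most $(p-1)\alpha<n$, whose weight is congruent to $\wt(Z^{p-1})$ modulo $N$.

Such a monomial does not involve $u,x,y$. It equals $z^a$, where the numbers $6a_1,a_2,\ldots,a_r$ are less than $n$. Its weight
$$6a_1+a_2n+\cdots+a_rn^{r-1}$$
is less than $n^r<N$, and has these numbers as its digits in base $n$. The same applies to $Z^{p-1}$. So the two weights are equal, and $z^a=Z^{p-1}$. Thus the initial form of $h$ is $cZ^{p-1}$ with $c\in K$.
\end{proof}

\subsubsection{The valuation}
The rings $S_K/(z_{j+1},\ldots,z_r)$, for $0\leq j\leq r$, are domains. For $j=0$ we obtain $T$, with its grading multiplied by $n$.

Let $0\neq a\in S_K$ have order $d$ and initial form $a_d$. Divide $a_d$ by the highest possible power $z_r^{i_r}$, and reduce modulo $z_r$. Then do the same with $z_{r-1},\ldots,z_1$ in turn. We arrive at a nonzero homogeneous element of $T$. Put
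$$\nu(a)=(d,i_r,\ldots,i_1)\in\ZZ^{r+1},$$
where $\ZZ^{r+1}$ is ordered lexicographically. This defines a valuation of $\Frac(S)$. Its residue field consists of the ratios of homogeneous elements of $T$ of equal degree, so it is $K(E)$. Its center on $U_r$ is $P$.

\begin{proposition}\label{ellforced}
The restriction of $\nu$ to $k(U_r)$ is a forced valuation with center $P$ and residue field $K(E)$. It satisfies conditions \textup{(1)} and \textup{(2)} of Theorem \ref{hasse}, with $g=u^N$.
\end{proposition}

\begin{proof}
Let $a\in A_P$ satisfy $\nu(a)\geq\nu(u^N)=(nN,0,\ldots,0)$. The residue of $a/u^N$ is obtained by reducing the part of $a$ of degree $nN$ modulo $z_1,\ldots,z_r$, and dividing by $u^N$. So it lies in $V_N$. Conversely, all the monomials in $u,x,y$ of degree $nN$ belong to $A$. This proves condition (2). Since $V_N$ generates the field $K(E)$, it also shows that restricting $\nu$ to $k(U_r)$ does not change the residue field.

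Let $\psi$ be a splitting of $A_P$, and let $a\in S_K$ have value $\nu(a)=(d,i)$. By Lemma \ref{leading} and (a),
\begin{equation}\label{expansion}
\psi(a)=\Psi(ca_d)+(\text{an element of order}>d/p),
\end{equation}
where $\Psi(ca_d)$ is zero or homogeneous of degree $d/p$.

If $\Psi(ca_d)=0$, then $p\,\nu(\psi(a))>\nu(a)$. Suppose that $\Psi(ca_d)\neq0$. By the definition of $\nu$, the form $a_d$ lies in the ideal generated by the monomials $z^{i'}$ with $i'\geq i$ lexicographically. By (b), $\Psi(ca_d)$ lies in the ideal generated by the corresponding monomials $z^{\lceil i'/p\rceil}$. Since $p\lceil i'/p\rceil\geq i'\geq i$, we obtain $p\,\nu(\psi(a))\geq\nu(a)$. Thus $\nu$ is forced.

Finally, let $s\in\{u,x\}$. The degree zero parts $T_{(s)}$ of $T[1/s]$ are the coordinate rings of an affine cover of $E$. Each element of $T_{(s)}$ is the residue of some $a/s^{pm}$, where $a\in S_K$ is homogeneous of the same degree as $s^{pm}$. We have $\psi(a/s^{pm})=\psi(a)/s^m$. By (\ref{expansion}), its residue is the reduction of $\Psi(ca)/s^m$ modulo $z_1,\ldots,z_r$, which lies in $T_{(s)}$. Hence $\psi_\nu$ preserves $T_{(s)}$ and all its localizations. This is condition (1).
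\end{proof}

\section{Locally toric varieties with wild monodromy}\label{toric}

\subsection{Construction}

\subsubsection{The lattice}
The $p^{-1}$-linear maps on a toric variety are described by the lattice points of a polyhedron (Payne \cite{Pay}). We choose a lattice for which the origin is the only such point of nonpositive degree. Let $\ell\neq\ell'$ be primes larger than $p^3$, and put
$$M=\Big\{m\in\ZZ^p\ \Big|\ m_1\equiv\cdots\equiv m_p \bmod \ell,\quad \sum_i m_i\equiv0\bmod \ell'\Big\}.$$

\begin{lemma}\label{short}
\begin{enumerate}
\item If $m\in M$ satisfies $m_i\geq1-p$ for all $i$ and $\sum m_i\leq0$, then $m=0$.
\item Each coordinate projection $M\to\ZZ$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $1-p\leq m_i\leq(p-1)^2$. So $|m_i-m_j|<\ell$, and all the $m_i$ are equal. Then $\ell'$ divides $pm_1$, while $|pm_1|<\ell'$.

(2) The vector $(1,1+a\ell,1,\ldots,1)$ lies in $M$ when $p+a\ell\equiv0\bmod\ell'$. This congruence has a solution, and $M$ is invariant under permutations.
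\end{proof}

\subsubsection{The variety}
Let $G=\operatorname{Hom}(\ZZ^p/M,k^*)$ act diagonally on $\bA^p=\Spec k[x_1,\ldots,x_p]$. A Laurent monomial $x^m$ is invariant exactly when $m\in M$. The order of $G$ is prime to $p$, since $M\supseteq\ell\ell'\ZZ^p$. By Lemma \ref{short}(2), no nontrivial element of $G$ fixes a hyperplane pointwise.

Let $C'$ be the curve $s^p-s=t^{p+1}$, which is a connected \'etale cover of the $t$-line. Let $\sigma$ act on $C'$ by $s\mapsto s+1$, and on $\bA^p$ by a cyclic permutation of the coordinates. It has order $p$ and normalizes $G$. Define
$$U=\big(C'\times(\bA^p/G)\big)/\langle\sigma\rangle.$$
Let $\Sigma\subset U$ be the image of $C'\times\{0\}$, and let $P$ be its generic point. The residue field of $P$ is $K=k(t)$. Put $L=k(C')$.

\begin{lemma}\label{torreg}
The morphism $C'\times(\bA^p/G)\to U$ is finite \'etale, and $U$ is strongly $F$-regular.
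\end{lemma}

\begin{proof}
The group $\langle\sigma\rangle$ acts freely on $C'$, which gives the first statement. The coordinate ring of $C'\times(\bA^p/G)$ is a direct summand of a regular ring, as $p\nmid|G|$. It is finite and faithfully flat over $\cO(U)$, so it contains $\cO(U)$ as a direct summand. We conclude by the criteria of Section \ref{criteria}.
\end{proof}

\subsection{The forced valuation}
Order $\ZZ^p$ first by the sum of the coordinates, and then lexicographically. For a nonzero series in $L[[x_1,\ldots,x_p]]$, let $\nu$ be the least exponent which occurs in it. This defines a valuation of $F'=L(x_1,\ldots,x_p)$ with residue field $L$. Its center on $U$ is $P$.

\begin{proposition}\label{torforced}
The restriction of $\nu$ to $k(U)$ is a forced valuation with center $P$ and residue field $L$.
\end{proposition}

\begin{proof}
The field $F_1=(F')^G$ contains $L$, so $\nu|_{F_1}$ has residue field $L$. The elements $x_i^{\ell\ell'}\in F_1$ have distinct values, and $\sigma$ permutes them cyclically. Hence $\sigma$ does not preserve the valuation ring of $\nu|_{F_1}$. The extension $F_1/k(U)$ is Galois of prime degree $p$, so $\nu|_{k(U)}$ splits completely in it. Thus the residue field of $\nu|_{k(U)}$ is also $L$.

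Let $\psi$ be a splitting of $\cO_{U,P}$. The finite morphism $C'\times\bA^p\to U$ is \'etale in codimension one, and has a single point over $P$. By Corollary \ref{extend}, $\psi$ extends to a splitting of the local ring $L[x]_{(x)}$ of that point. By Lemma \ref{orders}(1), the form $\theta_\psi$ is regular there. So
$$\theta_\psi=h\,\Big(dt\wedge\frac{dx_1}{x_1}\wedge\cdots\wedge\frac{dx_p}{x_p}\Big)^{\otimes(1-p)},\qquad h\in(x_1\cdots x_p)^{1-p}L[x]_{(x)}.$$
Both $\theta_\psi$ and the logarithmic form are $G$-invariant, hence so is $h$. Therefore the exponents $m$ in the expansion of $h$ lie in $M$ and satisfy $m_i\geq1-p$. By Lemma \ref{short}(1), we obtain $\nu(h)\geq0$.

The logarithmic form corresponds to the map
$$\Psi\Big(\sum_m a_mx^m\Big)=\sum_{m\in p\ZZ^p}\Phi_t(a_m)\,x^{m/p},\qquad a_m\in L,$$
which is compatible with $\nu$. Since $\psi=\Psi(h\,\cdot)$ and $\nu(h)\geq0$, the splitting $\psi$ is compatible with $\nu$ as well.
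\end{proof}

\section{Sharpness and remaining cases}\label{sharp}

\begin{example}
The bound in Theorem \ref{hasse} is attained. In \ref{curve}, replace $t^p$ by $t^{p-1}$. The Deuring polynomial has simple roots \cite[Theorem V.4.1]{Sil}, so $H$ now vanishes to order exactly $p-1$ at $t=0$. Put $B_0=k[t,\,t^{p-1}/H,\,1/\Delta]$. The proofs of Propositions \ref{regular} and \ref{ellforced} use the invertibility of $H$ only through $t^{p-1}/H\in B_0$, so they remain valid. For $r\geq1$ we obtain a strongly $F$-regular variety which satisfies all the assumptions of Theorem \ref{hasse} at the place $t=0$.
\end{example}

\begin{remark}
A normal surface has isolated singularities. By \cite{Nag} and \cite{Lip}, it has a compactification which is smooth along the boundary. Hence three is the least dimension of a normal $F$-pure variety without an $F$-pure compactification. For $p=2$, Theorem \ref{B} gives a strongly $F$-regular example in this dimension.

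We do not decide whether strongly $F$-regular threefolds in odd characteristic have strongly $F$-regular compactifications. The existence of $F$-rational and $F$-injective compactifications is also left open, since Lemma \ref{lattice} is applied to a splitting of the structure sheaf at infinity.
\end{remark}

\end{document}
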